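\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Products of spectral kernels]{Sharp Endpoint Multilinear Estimates via Products of Spectral Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the log-free bilinear $L^2$ estimate of Gan--Zhang--Zhu for spectral clusters on closed three-manifolds. Up to a smooth factor and acceptable errors, the pointwise product of two cluster kernels is the kernel of a function of the Laplacian, and the spectral theorem gives its norm. We then recover their sharp $k$-linear $L^p$ estimates for spectral clusters and for Carleson--Sj\"olin operators, in all dimensions and for all $k\ge2$ and $1\le p\le\infty$. Every sharp power is attained by random sums of one kind of wave packet.
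\end{abstract}
\maketitle

\section{Introduction}

The $L^2$ norm of a product of two Laplace eigenfunctions is controlled by the smaller of the two frequencies. In dimension three, the bound of Burq--G\'erard--Tzvetkov \cite{bgt} contains a logarithm. Gan--Zhang--Zhu \cite{gzz} removed it, and went on to find the sharp $L^p$ bounds for products of any number of spectral clusters. This paper gives a simpler proof of their results.

Our model is the following computation in $\R^3$. Let $\sigma_\nu$ be surface measure on the sphere $|\xi|=\nu$. Its Fourier transform is $4\pi\nu\sin(\nu r)/r$, where $r=|x|$. For $\la\le\mu$,
\[
\frac{\sin\la r}{r}\cdot\frac{\sin\mu r}{r}=\frac12\int_{\mu-\la}^{\mu+\la}\frac{\sin sr}{r}\,ds,
\]
which is the classical formula
\begin{equation}\label{conv}
\sigma_\la*\sigma_\mu(\xi)=\frac{2\pi\la\mu}{|\xi|}\,\one_{\mu-\la\le|\xi|\le\mu+\la}.
\end{equation}
If $\mu\ge2\la$, this function is at most $4\pi\la$, with no logarithm. We shall transfer this bound to an arbitrary closed three-manifold.

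Throughout, $(M,g)$ is a closed smooth Riemannian manifold of dimension $n\ge2$, and
\[
d=n-1,\qquad P=\sqrt{-\Delta},\qquad \chi_\la=\chi(P-\la),\quad\chi\in\mathcal S(\R).
\]
We also consider \textbf{Carleson--Sj\"olin operators}
\[
T_\la f(y)=\la^{d/2}\int_{\R^d}e^{i\la\phi(y,\xi)}a(y,\xi)f(\xi)\,d\xi,\qquad y\in\R^n.
\]
Here $a\in C_0^\infty$ and $\phi$ is smooth and real. On the support of $a$, the matrix $\partial_\xi\nabla_y\phi$ has rank $d$, and each hypersurface $\xi\mapsto\nabla_y\phi(y,\xi)$ has nonzero Gaussian curvature. The \emph{model phases} are $\phi=z\cdot\xi+sQ(\xi)$, where $y=(s,z)\in\R\times\R^d$ and $Q$ is a nondegenerate quadratic form.

\subsection{Main results}
The three theorems below are due to Gan--Zhang--Zhu. We begin with the bilinear endpoint.

\begin{theorem}[Log-free bilinear estimate]\label{thm1}
If $n=3$ and $1\le\la\le\mu$, then
\[
\|\chi_\la f\,\chi_\mu g\|_{L^2(M)}\ls\la^{1/2}\|f\|_{L^2(M)}\|g\|_{L^2(M)}.
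\]
\end{theorem}

For $k$ factors we list the frequencies in \emph{decreasing} order, $\la_1\ge\dots\ge\la_k\ge1$, and set $\la_j=1$ for $j>k$. Put $q=1/p$ and
\[
\E_0=\prod_{j\ge1}\la_j^{e_j},
\]
where the exponents come from any applicable row of Table~\ref{tb1}. This is the function $\E_0$ of \cite{gzz} with the order of the frequencies reversed. Where \cite{gzz} has a minimum of two terms, the table has two rows, and the condition selects the smaller one.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{rllll}
\toprule
&$d$&Range of $q=1/p$&Condition&$(e_1,e_2,\dots)$\\
\midrule
1&$\ge1$&$[0,\frac d{2d+4}]$&&$(\frac d2-nq)$\\
2&$\ge1$&$[\frac d{2d+4},\min\{\frac12,\frac d3\}]$&&$(\frac d4-\frac d2q,\ \frac{3d}4-\frac{d+2}2q)$\\
3&$\ge3$&$[\frac12,\frac d{d+2}]$&$\la_1\la_3\le\la_2^2$&$(q-\frac12,\ d+\frac12-(d+2)q)$\\
4&$\ge3$&$[\frac d{d+2},\frac{d-1}d]$&$\la_1\la_3\le\la_2^2$&$(\frac{d-1}2-\frac d2q,\ \frac12,\ d-\frac{d+2}2q)$\\
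5&$\ge3$&$[\frac12,\frac{d-1}d]$&$\la_1\la_3\ge\la_2^2$&$(0,\ d-\frac12-dq,\ \frac{d+1}2-q)$\\
6&$\ge2$&$[\frac{d-1}d,\frac{d+1}{d+2}]$&&$(0,\ \frac d2(1-q),\ d-\frac{d+2}2q)$\\
7&$\ge3$&$[\frac{d+1}{d+2},\min\{1,\frac{3d}{2d+4}\}]$&$\la_2\la_4\le\la_3^2$&$(0,\ q-\frac12,\ \frac{3d+1}2-(d+2)q)$\\
8&$3$&$[\frac9{10},1]$&$\la_2\la_4\le\la_3^2$&$(0,\ \frac74-\frac32q,\ \frac12,\ \frac{15}4-\frac52q)$\\
9&$\ge2$&$[\frac{d+1}{d+2},1]$&$\la_2\la_4\ge\la_3^2$ or $d=2$&$(0,\ \frac d2(1-q),\ \frac{d-1}2,\ d+\frac12-\frac{d+2}2q)$\\
10&$1$&$[\frac13,\frac12]$&&$(\frac14-\frac q2,\ \frac14,\ 1-\frac32q)$\\
11&$1$&$[\frac{m-1}6,\frac m6]$, $m=4,5,6$&&$(0,\ \frac{1-q}2,\ \frac14,\dots,\frac14,\ \frac{m+1}4-\frac32q)$\\
\bottomrule
\end{tabular}
\vspace{5pt}
\caption{The sharp exponents. Row 11 has $m$ entries. Unlisted $e_j$ equal $d/2$.}\label{tb1}
\end{table}

If $n=3$ and $p\le2$, let $J=\{j:e_j=\frac12\}$. Thus $J=\{3,4\}$ for $p=1$, $J=\{3\}$ for $1<p\le\frac43$, $J=\emptyset$ for $\frac43<p<2$, and $J=\{2\}$ for $p=2$. In all other cases let $J=\emptyset$. Put
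\[
\E=\E_0\prod_{j\in J}\sqrt{\log2\la_j}.
\]

\begin{theorem}[Multilinear oscillatory integral estimates]\label{thm2}
Let $n,k\ge2$ and $1\le p\le\infty$. For Carleson--Sj\"olin operators $T^{(j)}_{\la_j}$, possibly with different phases,
\[
\Big\|\prod_{j=1}^kT^{(j)}_{\la_j}f_j\Big\|_{L^p(\R^n)}\ls\E\prod_{j=1}^k\|f_j\|_{L^2(\R^d)}.
\]
For the model phases the best constant is $\gs\E_0$ at all frequencies. None of the logarithms can be removed when $n=3$ and $Q(\xi)=\xi_1\xi_2$.
\end{theorem}

\begin{theorem}[Multilinear spectral cluster estimates]\label{thm3}
Let $n,k\ge2$ and $1\le p\le\infty$. Then
\[
\Big\|\prod_{j=1}^k\chi_{\la_j}f_j\Big\|_{L^p(M)}\ls\E_0\prod_{j=1}^k\|f_j\|_{L^2(M)}.
\]
This is sharp: for all integers $\la_1\ge\dots\ge\la_k\ge1$ there are $L^2$-normalized spherical harmonics on $S^n$, of degrees $\la_j$, whose product has $L^p$ norm $\gs\E_0$.
\end{theorem}

Theorem~\ref{thm2} combines Theorems 1.1--1.3 of \cite{gzz}, and Theorem~\ref{thm3} is their Theorem 1.4.

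\subsection{Background and relation to earlier work}
The linear theory is due to Sogge \cite{sogge88}. In dimension three it gives
\begin{equation}\label{sogge}
\|\chi_\la f\|_4\ls\la^{1/4}\|f\|_2,\qquad\|\chi_\la f\|_\infty\ls\la\|f\|_2.
\end{equation}
Burq--G\'erard--Tzvetkov \cite{bgt} proved bilinear $L^2$ estimates in every dimension, and Guo--Han--Tacy \cite{ght} treated $p>2$. Deng--Zhang--Zhao \cite{dzz} proved the log-free estimate on $S^3$ by the Clebsch--Gordan decomposition, of which \eqref{conv} is the Euclidean analogue.

The only earlier proof of Theorem~\ref{thm1} on a general manifold that we know is in \cite[Sections 3--7]{gzz}. It establishes a bilinear estimate for two operators with a common elliptic phase. It then reduces to that case by factoring each cluster through an outer geodesic sphere, with separate arguments for parallel, antipodal and transverse caps. We use none of these steps, and we do not reprove the common-phase estimate.

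The closest precedent for our method is the work of Chen--Sogge \cite{cs}. They removed a logarithm from the geodesic restriction estimate in dimension three by combining $TT^*$, the Hadamard parametrix, and the exact form of the kernel $\sin(\la r)/r$. Formula \eqref{conv} is familiar in restriction theory; see Foschi \cite{foschi}. Wyman \cite{wyman} relates averages of eigenfunction triple products to the same configurations of triangles.

For the remaining upper bounds we follow \cite{bgt,gzz} in combining Strichartz estimates with H\"older's inequality, and only the bookkeeping differs. Our packet, test boxes and hyperbolic example also come from \cite{gzz}. We replace their trains and blocks of packets by random sums, in the manner of Marcinkiewicz--Zygmund \cite{mz}. This removes the need for tail estimates, almost orthogonality, and the construction of a common set on which all factors are large.

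\subsection{Log-free endpoint estimate}
By duality and Cauchy--Schwarz, Theorem~\ref{thm1} reduces to an $L^2$ operator bound for the pointwise product $K_\la(x,y)K_\mu(x,y)$ of two cluster kernels. On a three-manifold the wave kernel is a delta function on the light cone plus a bounded tail. Hence a radial kernel supported near the diagonal is almost a function of $P$, and that function is its Fourier transform in $\R^3$. The kernels $K_\la$ and $K_\mu$ are almost radial, so their product is too, and \eqref{conv} bounds its multiplier by $C\la$.

\subsection{Paper structure}
Section~\ref{sec2} contains the whole proof of Theorem~\ref{thm1}. Section~\ref{sec3} proves the other upper bounds. Section~\ref{sec4} constructs the model examples, and Section~\ref{sec5} uses them to prove sharpness.

\subsection{Notation}
Constants in $\ls$ and $\approx$ do not depend on the frequencies or on the input functions. We write $r=r(x,y)$ for the geodesic distance. For a kernel $K(x,y)$ on $M\times M$, $\|K\|$ is its operator norm on $L^2(M)$. Products of kernels are always pointwise.

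Fix a real orthonormal basis with $P\varphi_i=s_i\varphi_i$. For $\nu\ge1$, let $V_\nu$ be the span of the $\varphi_i$ with $|s_i-\nu|\le1$. Splitting the spectrum into the intervals $[m-1,m)$ and using the rapid decay of $\chi$, we have for each $e\ge0$
\begin{equation}\label{split}
\chi_\la f=\sum_{m\ge1}u_m,\qquad u_m\in V_m,\qquad\sum_mm^e\|u_m\|_2\ls\la^e\|f\|_2.
\end{equation}
So a bound $\|\prod u_j\|_p\ls\prod\nu_j^{e_j}\|u_j\|_2$, valid for all $\nu_j\ge1$ and $u_j\in V_{\nu_j}$, implies the same bound for the operators $\chi_{\la_j}$.

\section{Log-free bilinear estimate in three dimensions}\label{sec2}

In this section $n=3$, and we prove Theorem~\ref{thm1}.

\subsection{Radial kernels}
We use two elementary facts about bounded kernels:
\begin{equation}\label{schur}
|K|\le1/r\ \Longrightarrow\ \|K\|\ls1,\qquad\qquad\|cK\|\ls\|c\|_{C^2(M\times M)}\|K\|.
\end{equation}
The first is Schur's test. For the second, the embedding $H^2(M)\subset L^\infty(M)$ gives
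\[
|(cK)f(x)|^2\le\sup_z|K(c(z,\cdot)f)(x)|^2\ls\int_M\big|K\big((1-\Delta_z)c(z,\cdot)f\big)(x)\big|^2\,dz,
\]
and we integrate in $x$.

We also use the Hadamard parametrix. There are $0<\eps\le1$, a positive function $a\in C^\infty(M\times M)$, and $b\in C^2([0,\eps]\times M\times M)$ such that
\begin{equation}\label{had}
4\pi\,\frac{\sin tP}{P}(x,y)=a(x,y)\frac{\delta(t-r)}{r}+b(t,x,y)\one_{r<t},\qquad0<t<\eps.
\end{equation}
Indeed, by \cite[Section 2.4 and Theorem 3.1.5]{hangzhou} the kernel of $\sin(tP)/P$ is $\sum_{j=0}^Na_jE_j(t,r)+R_N$. Here the $a_j$ are smooth, $a_0>0$, and $R_N\in C^2$ for large $N$. In three dimensions $E_0=\delta(t-r)/(4\pi r)$, and $E_j$ is a constant multiple of $(t^2-r^2)^{j-1}\one_{r<t}$ for $j\ge1$. Since $r^2$ is smooth near the diagonal and $R_N$ vanishes for $r>t$ by finite propagation speed, all terms after the first combine into $b$.

Let $\kappa$ be a bounded measurable function on $[0,\infty)$ that vanishes on $[\eps,\infty)$. Put $\kappa^\sharp(t)=\int_t^\infty\kappa(t')t'\,dt'$. The Fourier transform of $\kappa(|x|)$ in $\R^3$, at a point of length $s$, is
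\begin{equation}\label{ft}
\widehat\kappa(s)=4\pi\int_0^\eps\frac{\sin st}{s}\,\kappa(t)t\,dt=4\pi\int_0^\eps\kappa^\sharp(t)\cos st\,dt.
\end{equation}
Integrating \eqref{had} against $\kappa(t)t\,dt$ therefore gives
\begin{equation}\label{ker}
\widehat\kappa(P)(x,y)=a(x,y)\kappa(r)+\tau_\kappa(x,y),\qquad\tau_\kappa(x,y)=\int_0^\eps b(t,x,y)\one_{r<t}\,\kappa(t)t\,dt.
\end{equation}
One integration by parts in $t$ shows that
\begin{equation}\label{tail}
|\tau_\kappa(x,y)|\ls\sup_{t\ge r}|\kappa^\sharp(t)|.
\end{equation}

\begin{lemma}[Radial kernels]\label{radial}
For $\kappa$ as above, $\|\kappa(r)\|\ls\|\widehat\kappa\|_\infty+\sup_{t>0}t|\kappa^\sharp(t)|$.
\end{lemma}

\begin{proof}
By \eqref{ker}, $\kappa(r)=a^{-1}(\widehat\kappa(P)-\tau_\kappa)$. The spectral theorem gives $\|\widehat\kappa(P)\|\le\|\widehat\kappa\|_\infty$, and \eqref{tail} gives $|\tau_\kappa|\ls r^{-1}\sup_tt|\kappa^\sharp(t)|$. Now apply \eqref{schur}.
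\end{proof}

\subsection{The product of two cluster kernels}
Take a nonzero, nonnegative, radial $\rho_0\in C_0^\infty(\{|x|<\eps/2\})$ on $\R^3$, and write $\rho_0*\rho_0=\rho(|x|)$. Then $\widehat\rho\ge0$ everywhere, and $\widehat\rho>0$ on $|\xi|\le2$. For $\nu\ge1$ define
\[
\kappa_\nu(t)=\rho(t)\,\frac{\nu\sin\nu t}{t},\qquad K_\nu=\widehat{\kappa_\nu}(P)(x,y)=a\kappa_\nu(r)+\tau_\nu,
\]
where $\tau_\nu=\tau_{\kappa_\nu}$. Since $\widehat{\kappa_\nu}=(4\pi)^{-1}\widehat\rho*\sigma_\nu$, this multiplier is rapidly decreasing and satisfies
\begin{equation}\label{pos}
\widehat{\kappa_\nu}\ge0,\qquad\widehat{\kappa_\nu}(s)\gs1\quad\text{for }|s-\nu|\le1.
\end{equation}
Integrating by parts in $\kappa_\nu^\sharp(t)=\int_t^\infty\rho(t')\,\nu\sin(\nu t')\,dt'$ and using \eqref{tail}, we get
\begin{equation}\label{size}
|\kappa_\nu^\sharp|\ls1,\qquad|\tau_\nu|\ls1,\qquad|K_\nu|\ls\nu/r.
\end{equation}

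\begin{proposition}\label{product}
If $\mu\ge2\la\ge2$, then $\|K_\la K_\mu\|\ls\la$.
\end{proposition}

\begin{proof}
Write
\[
K_\la K_\mu=a^2\,(\kappa_\la\kappa_\mu)(r)+a\,\tau_\la\,\kappa_\mu(r)+K_\la\tau_\mu.
\]
By \eqref{schur} we may ignore the factors $a^2$ and $a$.

\emph{The main term.} Let $\kappa=\kappa_\la\kappa_\mu$. By \eqref{conv},
\[
\|\widehat\kappa\|_\infty=(4\pi)^{-2}\big\|\widehat{\rho^2}*\sigma_\la*\sigma_\mu\big\|_\infty\ls\la.
\]
Moreover,
\[
\kappa^\sharp(t)=\frac{\la\mu}2\int_t^\infty\frac{\rho(t')^2}{t'}\big(\cos(\mu-\la)t'-\cos(\mu+\la)t'\big)\,dt'.
\]
The function $\rho(t')^2/t'$ has total variation $O(1/t)$ on $[t,\infty)$. Integration by parts thus gives $t|\kappa^\sharp(t)|\ls\la\mu/(\mu-\la)\le2\la$. Lemma~\ref{radial} yields $\|\kappa(r)\|\ls\la$.

\emph{The second term.} By the definition of $\tau_\la$,
\[
\tau_\la(x,y)\kappa_\mu(r)=\int_0^\eps t\kappa_\la(t)\,b(t,x,y)\,(\one_{[0,t)}\kappa_\mu)(r)\,dt.
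\]
For $\kappa=\one_{[0,t)}\kappa_\mu$ we have $|\kappa^\sharp|\le2\|\kappa_\mu^\sharp\|_\infty\ls1$, and hence $|\widehat\kappa|\ls1$ by \eqref{ft}. So Lemma~\ref{radial} gives $\|\kappa(r)\|\ls1$, uniformly in $t$ and $\mu$. Since $|t\kappa_\la(t)|\ls\la$ and $b(t,\cdot,\cdot)$ is bounded in $C^2$, the integral has norm $O(\la)$ by \eqref{schur}.

\emph{The third term.} By \eqref{size}, $|K_\la\tau_\mu|\ls\la/r$, and \eqref{schur} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{split}, it suffices to show that $\|uv\|_2\ls\la^{1/2}$ for unit vectors $u\in V_\la$ and $v\in V_\mu$ with $\la\le\mu$. If $\mu\le2\la$, this follows from H\"older's inequality and the $L^4$ bound in \eqref{sogge}. If $\mu\ge2\la$, expand $u$ and $v$ in eigenfunctions. For $h\in L^2(M)$, Cauchy--Schwarz and \eqref{pos} give
\[
\Big|\int uvh\Big|^2\ls\sum_{i,l}\widehat{\kappa_\la}(s_i)\widehat{\kappa_\mu}(s_l)\Big|\int\varphi_i\varphi_lh\Big|^2=\iint K_\la(x,y)K_\mu(x,y)\,h(x)\overline{h(y)}\,dx\,dy.
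\]
By Proposition~\ref{product}, the right side is $O(\la\|h\|_2^2)$.
\end{proof}

\section{Proof of the multilinear upper bounds}\label{sec3}

In this section we prove the inequalities in Theorems~\ref{thm2} and~\ref{thm3}. For $0\le e\le d/2$ put
\[
\gamma(e)=\min\Big\{e,\ \frac12,\ \frac d2-e\Big\}.
\]
The upper bounds rest on two properties of each row of Table~\ref{tb1}:
\begin{equation}\label{sums}
\sum_j\Big(\frac d2-e_j\Big)=nq,\qquad\sum_j\gamma(e_j)\ge q.
\end{equation}
Both are checked by adding the entries, with the values of $\gamma(e_j)$ listed in Table~\ref{tb2}. The second is an equality in every row but the first.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{rll}
\toprule
Row&$(\gamma(e_1),\gamma(e_2),\dots)$&Thresholds\\
\midrule
1&$(\min\{\frac d2-nq,\frac12,nq\})$&$t_3=t_1=\la_1$\\
2&$(e_1,\ \frac d2-e_2)$&$t_3=\la_1,\ t_1=\la_2$\\
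3&$(e_1,\ \frac12)$&$t_3=\la_1,\ t_2=\la_2$\\
4&$(e_1,\ \frac12,\ \frac d2-e_3)$&$t_3=\la_1,\ t_1=\la_3$\\
5&$(0,\ \frac12,\ \frac d2-e_3)$&$t_2=\la_2,\ t_1=\la_3$\\
6&$(0,\ e_2,\ \frac d2-e_3)$&$t_3=\la_2,\ t_1=\la_3$\\
7&$(0,\ e_2,\ \frac12)$&$t_3=\la_2,\ t_2=\la_3$\\
8, 9&$(0,\ e_2,\ \frac12,\ \frac d2-e_4)$&$t_3=\la_2,\ t_1=\la_4$\\
10&$(e_1,\ \frac14,\ \frac12-e_3)$&$t_3=\la_1,\ t_1=\la_3$\\
11&$(0,\ e_2,\ \frac14,\dots,\frac14,\ \frac12-e_m)$&$t_3=\la_2,\ t_1=\la_m$\\
\bottomrule
\end{tabular}
\vspace{5pt}
\caption{Unlisted values of $\gamma(e_j)$ are zero. The last column is used in Section~\ref{sec5}.}\label{tb2}
\end{table}

\subsection{Strichartz estimates}
We use the Keel--Tao theorem \cite[Theorem 1.2]{kt} in its truncated-decay form. Suppose that the operators $U(s):L^2\to L^2(\R^d)$ are uniformly bounded and that $\|U(s)U(s')^*\|_{L^1\to L^\infty}\ls(1+|s-s'|)^{-d/2}$. Then $U$ maps $L^2$ to $L_s^{1/\alpha}L_z^{1/\beta}$ whenever
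\begin{equation}\label{adm}
0\le\alpha,\beta\le\tfrac12,\qquad2\alpha+d\beta\le\tfrac d2,\qquad(\alpha,\beta,d)\ne(\tfrac12,0,2).
\end{equation}

\begin{lemma}\label{str}
Let $T_\la$ be a Carleson--Sj\"olin operator whose amplitude has small support, and suppose that $\det\partial_z\partial_\xi\phi\ne0$ there, where $y=(s,z)$. If $0\le\alpha\le\gamma(e)$ and $d\beta=\frac d2-e-\alpha$, then
\[
\|T_\la f\|_{L_s^{1/\alpha}L_z^{1/\beta}}\ls\la^e\|f\|_2,
\]
except that a factor $\sqrt{\log2\la}$ is added when $d=2$ and $e=\alpha=\frac12$.
\end{lemma}

\begin{proof}
H\"ormander's $L^2$ theorem for nondegenerate phases \cite{hor} gives $\|T_\la f(s,\cdot)\|_2\ls\|f\|_2$. The phase in the kernel of $T_\la T_\la^*$ is
\[
\la|y-y'|\big(\omega\cdot\nabla_y\phi(y,\xi)+O(|y-y'|)\big),\qquad\omega=\frac{y-y'}{|y-y'|}.
\]
By the curvature condition, all critical points of $\xi\mapsto\omega\cdot\nabla_y\phi$ are nondegenerate. Stationary phase bounds the kernel by $C\la^d(1+\la|y-y'|)^{-d/2}$, as in \cite[Lemma 2.7]{bgt}. Hence the Keel--Tao theorem applies to $U(s)f(z)=\la^{-d/2}T_\la f(s/\la,z/\la)$. The hypothesis on $\alpha$ gives the inequalities in \eqref{adm}, and rescaling produces the factor $\la^{d/2-\alpha-d\beta}=\la^e$.

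In the excluded case, Young's inequality bounds $T_\la T_\la^*:L^2_sL^1_z\to L^2_sL^\infty_z$ by a constant times $\int_0^1\la^2(1+\la s)^{-1}ds\ls\la\log2\la$.
\end{proof}

\subsection{Oscillatory integrals}\label{osc}
At a point $(y,\xi_1,\dots,\xi_k)$, the ranges of the matrices $\partial_\xi\nabla_y\phi_j(y,\xi_j)$ are $k$ hyperplanes. Choose orthonormal coordinates $(s,z)$ whose $s$-axis lies in none of them. Then $\det\partial_z\partial_\xi\phi_j\ne0$ near that point for every $j$. After a finite partition of unity, Lemma~\ref{str} therefore applies to all $k$ operators in the same coordinates.

By \eqref{sums} we can choose $0\le\alpha_j\le\gamma(e_j)$ with $\sum\alpha_j=q$, and then $\sum\beta_j=q$ as well. Omitting the indices $j>k$ can only decrease these sums, which is harmless on a bounded set. H\"older's inequality gives
\[
\Big\|\prod_{j=1}^kT^{(j)}_{\la_j}f_j\Big\|_p\ls\prod_{j=1}^k\big\|T^{(j)}_{\la_j}f_j\big\|_{L_s^{1/\alpha_j}L_z^{1/\beta_j}}\ls\E\prod_{j=1}^k\|f_j\|_2.
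\]
No logarithm occurs for $p>2$, because then $\alpha_j\le q<\frac12$. This proves the inequality in Theorem~\ref{thm2}.

The argument does not use the order of the frequencies. It is uniform over bounded families of amplitudes and compact families of phases. Since $e_j\ge0$, it also allows any factor to be replaced by a function that is $O(\|f_j\|_2)$ pointwise.

\subsection{Spectral clusters}
Choose $\chi\ne0$ with $\widehat\chi\ge0$ supported in $[\eps,2\eps]$, where $\eps$ is small. Then $|\chi|\gs1$ on $[-1,1]$, so each $u\in V_\nu$ equals $\chi_\nu f$ with $\|f\|_2\ls\|u\|_2$. By Sogge's parametrix (\cite[Lemma 5.1.3]{fio}, \cite[Lemma 2.3]{bgt}), for $x$ near a given point $o$,
\[
\chi_\nu f(x)=\nu^{d/2}\int e^{-i\nu r(x,y)}a_\nu(x,y)f(y)\,dy+O(\|f\|_2),
\]
where $a_\nu$ is bounded in $C^\infty$ and supported where $r(o,y)\approx\eps$.

Write $y=\exp_o(t\omega)$ with $|\omega|=1$. By Gauss's lemma, the phase $\phi_t(x,\omega)=-r(x,\exp_o(t\omega))$ satisfies $\nabla_x\phi_t(o,\omega)=\omega$. It therefore obeys the Carleson--Sj\"olin condition for $x$ near $o$, uniformly for $t\approx\eps$. Section~\ref{osc}, Minkowski's inequality in the $k$ radii, and \eqref{split} now prove the inequality in Theorem~\ref{thm3} whenever $J=\emptyset$.

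It remains to treat $n=3$ and $p\le2$. Let $u_j=\chi_{\la_j}f_j$ with $\|f_j\|_2=1$, and let $u_j=1$ for $j>k$. Theorem~\ref{thm1} and \eqref{sogge} give
\begin{align*}
\|u_1u_2\|_2&\ls\la_2^{1/2},\\
\|u_1u_2u_3\|_{4/3}&\le\|u_2\|_4\|u_1u_3\|_2\ls\la_2^{1/4}\la_3^{1/2},\\
\|u_1u_2u_3u_4\|_1&\le\|u_1u_3\|_2\|u_2u_4\|_2\ls\la_3^{1/2}\la_4^{1/2}.
\end{align*}
Bounding every other factor by $\|u_j\|_\infty\ls\la_j$, we obtain $\E_0$ at $q=\frac12,\frac34,1$. The exponents in rows 6 and 9 are affine in $q$ between these values, so H\"older's inequality gives the remaining cases.

\section{Model examples}\label{sec4}

In this section we construct examples for the sphere and for the model phases together. A \emph{wave of frequency $\nu$} means one of the following.
\begin{itemize}
\item A spherical harmonic $u$ of degree $\nu$ on $S^n$, with norm $\|u\|_2$. We use the coordinates $(s,z)\mapsto(1,s,z)/|(1,s,z)|$, in which the lines $z=z_0$ are great circles.
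\item A function $u=T_\nu f$, with norm $\|f\|_2$. The phase is a model phase, and the amplitude equals $1$ for $|s|,|z|,|\xi|\le1$.
\end{itemize}
We work in the box $|s|,|z|\le1$. In either setting, let $\LL$ be the supremum of $\|u_1\cdots u_k\|_p$ over normalized waves of frequencies $\la_1,\dots,\la_k$.

\begin{lemma}[One packet]\label{packet}
There is $c>0$ with the following property. For $\nu^{-1}\le w\le\nu^{-1/2}$ and any $(s_0,z_0)$, some normalized wave of frequency $\nu$ satisfies
\[
|u|^2\gs w^{-d}\qquad\text{when }|s-s_0|\le c\nu w^2,\ |z-z_0|\le cw.
\]
\end{lemma}

\begin{proof}
Put $\theta=1/(\nu w)\le1$. For a model phase, normalize $f=e^{-i\nu\phi(s_0,z_0,\xi)}\one_{|\xi|\le\theta}$. On the stated set the total phase in $T_\nu f$ is $O(c)$, so $|T_\nu f|^2\gs(\nu\theta)^d=w^{-d}$.

On the sphere, let $x_0$ be the point $(s_0,z_0)$, and let $\omega_0$ be a unit tangent at $x_0$ to the circle $z=z_0$. For unit vectors $\omega\perp x_0$ put $\zeta_\omega=x_0+i\omega$. Since $\zeta_\omega\cdot\zeta_\omega=0$, the functions
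\[
g_\omega(x)=(\zeta_\omega\cdot x)^\nu,\qquad G=\int_{|\omega-\omega_0|\le\theta}g_\omega\,d\omega
\]
are spherical harmonics of degree $\nu$. Also $\|g_\omega\|_2^2=\int_{S^n}(x_1^2+x_2^2)^\nu\approx\nu^{-d/2}$.

By rotation invariance, $\int_{S^n}(\zeta\cdot x)^{2\nu}dx=C_\nu(\zeta\cdot\zeta)^\nu$ for real $\zeta$, and hence for complex $\zeta$. Take $\zeta=\zeta_\omega+t\overline{\zeta_{\omega'}}$ and compare coefficients of $t^\nu$. This shows that $\langle g_\omega,g_{\omega'}\rangle$ is proportional to $(1+\omega\cdot\omega')^\nu$, so
\[
\langle g_\omega,g_{\omega'}\rangle\approx\nu^{-d/2}\big(1-\tfrac14|\omega-\omega'|^2\big)^\nu\le\nu^{-d/2}e^{-\nu|\omega-\omega'|^2/4}.
\]
Consequently $\|G\|_2^2\ls\theta^d\nu^{-d}$.

A point of the stated set has the form $x=\sqrt{1-|x'|^2}\,(x_0\cos t+\omega_0\sin t)+x'$, where $x'\perp x_0,\omega_0$, $|x'|\ls cw$ and $|t|\ls c\nu w^2$. For $|\omega-\omega_0|\le\theta$,
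\[
\zeta_\omega\cdot x=e^{it}+O\big(|x'|^2+|t|\theta^2+|x'|\theta\big)=e^{it}\big(1+O(c/\nu)\big).
\]
For small $c$ it follows that $|G(x)|\gs\theta^d$. Thus $u=G/\|G\|_2$ satisfies $|u|^2\gs(\nu\theta)^d=w^{-d}$.
\end{proof}

\begin{lemma}[Random sums]\label{random}
Let $p<\infty$, $0<W\le L\le1$, and $B=\{|s|\le L,\ |z|\le W\}$. Suppose that for each $j\le k$ there are normalized waves $u_{j,1},\dots,u_{j,N_j}$ of frequency $\la_j$ with $\max_m|u_{j,m}|\ge M_j$ on $B$. Then
\[
\LL\gs(LW^d)^q\prod_{j=1}^kM_jN_j^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $u_j=\sum_m\pm u_{j,m}$, with all signs independent and uniform. Conditioning on one sign and using Jensen's inequality gives $\mathbb E|u_j|^p\ge M_j^p$ on $B$. The Khintchine--Kahane inequality gives $\mathbb E\|u_j\|^p\ls N_j^{p/2}$ for the norm of the wave $u_j$. By independence,
\[
|B|\prod_jM_j^p\le\mathbb E\Big\|\prod_ju_j\Big\|_p^p\le\LL^p\prod_j\mathbb E\|u_j\|^p\ls\LL^p\prod_jN_j^{p/2}.\qedhere
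\]
\end{proof}

The box $B$ is covered by $N\ls\max\{1,L/(\nu w^2)\}\max\{1,W/w\}^d$ of the sets in Lemma~\ref{packet}. So a factor of frequency $\nu$ can be made to contribute
\begin{equation}\label{profile}
M^2/N\gs\min\{1,\nu w^2/L\}\,\max\{w,W\}^{-d}\qquad\text{for any }w\in[\nu^{-1},\nu^{-1/2}].
\end{equation}

\section{Proof of the sharpness}\label{sec5}

In this section we prove the lower bounds in Theorems~\ref{thm2} and~\ref{thm3}.

\subsection{Sharpness of the powers}
To a box $B$ attach the thresholds
\[
t_1=1/L,\qquad t_2=1/W,\qquad t_3=L/W^2.
\]
Every geometric progression $1\le t_1\le t_2\le t_3$ arises in this way. Define
\[
F_\nu(e)=\nu^eW^{e-d/2}(W/L)^{\gamma(e)},\qquad A_\nu=\min_{0\le e\le d/2}F_\nu(e).
\]
The function $\log F_\nu$ is convex and piecewise linear. On the intervals where $\gamma(e)$ equals $e$, $\frac12$ and $\frac d2-e$, its slopes are $\log(\nu/t_3)$, $\log(\nu/t_2)$ and $\log(\nu/t_1)$ respectively. This gives the minimizers and minimum values below.
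\begin{equation}\label{min}
\renewcommand{\arraystretch}{1.25}
\begin{array}{llll}
\text{Range}&e&A_\nu^2&w\\ \hline
\nu\le t_1&d/2&\nu^d&1/\nu\\
t_1\le\nu\le t_2,\ d\ge2\quad&(d-1)/2\quad&\nu^{d-1}/L&1/\nu\\
t_2\le\nu\le t_3,\ d\ge2&1/2&\nu W^{2-d}/L\quad&W\\
t_1\le\nu\le t_3,\ d=1&1/4&(\nu/L)^{1/2}&(L/\nu)^{1/2}\\
\nu\ge t_3&0&W^{-d}&(L/\nu)^{1/2}
\end{array}
\end{equation}
In each line, the listed $w$ lies in $[\nu^{-1},\nu^{-1/2}]$ and makes the right side of \eqref{profile} equal to $A_\nu^2$. Since $A_1=1$, Lemma~\ref{random} gives, for every box and every $p<\infty$,
\begin{equation}\label{lower}
\LL\gs(LW^d)^q\prod_{j\ge1}A_{\la_j}.
\end{equation}

\begin{proposition}\label{powers}
For all frequencies and all $1\le p\le\infty$, we have $\LL\gs\E_0$.
\end{proposition}

\begin{proof}
For $p=\infty$, use one packet for each factor, centered at the origin, with $w=1/\la_j$.

For $p<\infty$, choose the box from the last column of Table~\ref{tb2}; the third threshold is determined by $t_1t_3=t_2^2$. Then every $e_j$ minimizes $F_{\la_j}$. Indeed, if $e_j$ depends on $q$, then $\la_j$ equals the threshold of the interval containing $e_j$, so the slope there is zero. Each other $e_j$ is the minimizer listed in \eqref{min}, by the order of the frequencies and the condition in Table~\ref{tb1}.

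By the first identity in \eqref{sums}, the right side of \eqref{lower} is therefore
\begin{equation}\label{match}
(LW^d)^q\prod_jF_{\la_j}(e_j)=(W/L)^{\sum_j\gamma(e_j)-q}\,\E_0=\E_0.
\end{equation}
The last step holds because $W=L$ in row 1, while $\sum_j\gamma(e_j)=q$ in all other rows.
\end{proof}

\subsection{Sharpness of the logarithms}

\begin{proposition}\label{logs}
Let $n=3$, $Q(\xi)=\xi_1\xi_2$ and $J\ne\emptyset$. Put $t_1=\la_{\max J+1}$, $t_3=\la_{\min J-1}$ and $t_2=\sqrt{t_1t_3}$. If $t_1^2\le\la_j\le t_2$ for all $j\in J$, then $\LL\gs\E$.
\end{proposition}

\begin{proof}
Take the box with these thresholds. Again each $e_j$ minimizes $F_{\la_j}$. For $1<p\le\frac43$ this is the box of row 9. For $p=2$ and $p=1$ the exponents are $(0,\frac12,1,\dots)$ and $(0,0,\frac12,\frac12,1,\dots)$, and \eqref{min} applies directly. So \eqref{match} still holds.

For $\nu=\la_j$ with $j\in J$, let $c>0$ be small and put
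\[
\Omega=\{\xi\in[0,c]^2:\xi_1\xi_2\le c^2/(\nu L)\},\qquad|\Omega|=\frac{c^2}{\nu L}\big(1+\log(\nu L)\big).
\]
Since $\nu W\le1$, the phase $\nu(z\cdot\xi+s\xi_1\xi_2)$ is $O(c)$ on $B\times\Omega$. Hence $f=|\Omega|^{-1/2}\one_\Omega$ satisfies
\[
|T_\nu f|^2\gs\nu^2|\Omega|\approx A_\nu^2\log(2\nu/t_1)\approx A_\nu^2\log2\nu\qquad\text{on }B.
\]
Use this single wave for the $j$-th factor in Lemma~\ref{random}. Then \eqref{lower} gains a factor $\sqrt{\log2\la_j}$ for each $j\in J$ with $j\le k$, and the indices $j>k$ contribute only constants to $\E$.
\end{proof}

The hypotheses of Proposition~\ref{logs} allow all $k$ frequencies to be arbitrarily large. For $k=p=2$, for example, they say that $\la_1\ge\la_2^2$. Propositions~\ref{powers} and~\ref{logs} thus complete the proofs of Theorems~\ref{thm2} and~\ref{thm3}.

\end{document}
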